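\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PA}{{\rm PA}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title[Order automorphic elements, by medians]
{Models of PA: order automorphic elements, by counting medians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shelah proved that two non-standard elements $a,b$ of a model of PA are
order automorphic whenever $\log a/\log b$ is infinitely close to $1$.
He also proved that, under $\diamondsuit_{\aleph_1}$, every countable
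model has an elementary extension of cardinality $\aleph_1$ in which no
other non-standard pairs are order automorphic. We give a short
self-contained proof. The main step becomes a pigeonhole argument on the
medians of a definable function, repeated finitely many times. It rules
out order embeddings as well as isomorphisms.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For a model $M$ of Peano Arithmetic and $a\in M$, write $M_{<a}$ for the
linear order formed by the predecessors of $a$. When $M$ is countable,
these orders are isomorphic for all non-standard $a$. In an uncountable
model they may differ, and Shelah \cite{Sh924} asked:

\begin{question}\label{q}
Which complete types of a pair $(a,b)$ of non-standard elements force
$M_{<a}\cong M_{<b}$, in every model $M$ where they are realized?
\end{question}

His answer compares two relations, for which we keep his notation.

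\begin{definition}\label{E}
Let $a,b\in M\setminus\bbN$.
\begin{enumerate}
\item[$(a)$] $aE^3_Mb$ means that some $c\in M$ satisfies $a<bc$, $b<ac$,
and $c^n<\min\{a,b\}$ for all $n\in\bbN$.
\item[$(b)$] $aE^5_Mb$ means that $f(a)=b$ for some automorphism $f$ of
$(M,<)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
1) $E^3_M\subseteq E^5_M$ for every model $M$ of $\PA$.

\noindent
2) Assume $\diamondsuit_{\aleph_1}$. Every countable model $M$ of $\PA$
has an elementary extension $N$ of cardinality $\aleph_1$ in which the
following are equivalent for all non-standard $b\le a$:
\begin{enumerate}
\item[$(a)$] $aE^3_Nb$;
\item[$(b)$] $aE^5_Nb$;
\item[$(c)$] $N_{<a}\cong N_{<b}$;
\item[$(d)$] there is a strictly increasing map from $N_{<a}$ into $N_{<b}$.
\end{enumerate}
\end{theorem}

Apart from clause $(d)$, this is \cite[Claim 2.4 and Theorem 3.10]{Sh924}.
Whether $aE^3_Mb$ holds depends only on the type of $(a,b)$, see
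\ref{K}(2), so under $\diamondsuit_{\aleph_1}$ the theorem settles
Question \ref{q}.

The plan of the construction is Shelah's. The diamond predicts a map $F$.
One adds an element $c$, and from then on omits the cut where $F(c)$ would
have to lie. The type of $c$ is approximated by definable sets of large
internal cardinality, a method going back at least to Paris and Mills
\cite{PM79}. Cuts omitted earlier are protected by halving such a set at
the median of a definable function; this is Stage B in the proof of
\cite[Main Claim 3.7]{Sh924}.

The difficulty is to omit the \emph{new} cut. Stage C of that proof works
with pairs of definable sets and their real-valued logarithmic sizes. It
nearly maximizes the ratio of these sizes, divides the first set into equal
blocks, obtains a definable approximation to $F$ from the Helly property of
intervals, and finishes with separate counting arguments in two cases.

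We keep the division into blocks and dispense with the rest of Stage C. An
approximation is now a single definable set, whose size is compared with
the length of the interval spanned by its image under $F$. The median
argument then serves for the new cut too. If it never succeeds, the medians
on consecutive blocks locate the images of the blocks, and counting them
yields a block with a much shorter image. After finitely many repetitions
the image has length less than $1$.

In \S1 we prove \ref{main}(1), merging the two steps of Shelah's argument
into one. The new argument is in \S2, and \S3 builds the model. No result
of \cite{Sh924} is assumed. Besides compactness, definable Skolem functions
and finite counting in $\PA$ (see \cite{KS06}), we quote only the
MacDowell--Specker theorem \cite{MS61}: every countable model of $\PA$ has
a countable proper elementary end extension.

\begin{convention}
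All models satisfy $\PA$ and have $\bbN$ as an initial segment. The letters
$j,\ell,n$ denote members of $\bbN$. ``Definable'' allows parameters, and
$\sigma$ denotes a definable function from $M$ to $M$. For a bounded
definable $X\subseteq M$, its cardinality in the sense of $M$ is $|X|\in M$.
We write $\bbZ_M$ for the ordered ring with non-negative part $M$, and
compute quotients in its field of fractions. The notation $M\prec N$
allows $M=N$.
\end{convention}

\section{The relation $E^3_M$}

We first produce the automorphisms, and then restate the failure of $E^3_M$
in the form needed later.

\begin{claim}\label{suff}
If $aE^3_Mb$ then $aE^5_Mb$.
\end{claim}

\begin{proof}
By symmetry assume $a\le b$. Let $c$ be as in \ref{E}$(a)$, so
$1\le b/a<c$. The set
\[
C=\{x\in\bbZ_M:-c^n<x<c^n\text{ for some }n\}
\]
is a convex additive subgroup of $\bbZ_M$, with $c\in C$, $cC\subseteq C$
and $a\notin C$. For $x\in\bbZ_M$ put $g(x)=\lfloor bx/a\rfloor$. Then
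\[
y-x\le g(y)-g(x)\le c(y-x)\qquad\text{whenever }x\le y.
\]
So $g$ is increasing, and $y-x\in C$ iff $g(y)-g(x)\in C$. Its range meets
every coset of $C$, since $z\le g(\lceil az/b\rceil)<z+c$ for every
$z\in\bbZ_M$. Thus $g$ induces an order preserving permutation of the
cosets.

Choose a set $T$ of coset representatives containing $0$ and $a$, and let
$f(t+u)=g(t)+u$ for $t\in T$, $u\in C$. This map induces the same
permutation of the cosets and is a translation on each of them, so it is an
automorphism of $(\bbZ_M,<)$. As $f(0)=0$ and $f(a)=b$, its restriction to
$M$ is as required.
\end{proof}

\begin{definition}
For non-standard $b\in M$ let $K_b=\{k\in M:k^n>b\text{ for some }n\}$.
\end{definition}

\begin{claim}\label{K}
Let $b\le a$ be non-standard elements of $M$.

\noindent
1) Each $k\in K_b$ is non-standard, and $k\ge h^3$ for some $h\in K_b$.

\noindent
2) $aE^3_Mb$ fails iff $\lfloor a/b\rfloor\in K_b$.
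\end{claim}

\begin{proof}
1) Standard powers of a standard number are below $b$, so $k$ is
non-standard. Let $h$ be maximal with $h^3\le k$. Then $h$ is non-standard
and $k<(h+1)^3\le h^4$, so $h\in K_b$.

2) Let $k=\lfloor a/b\rfloor$. If $c$ witnesses $aE^3_Mb$ then $k<c$, so
$k\notin K_b$. Conversely, suppose there is no witness. Since $a<b(k+1)$
and $b<a(k+1)$, we must have $(k+1)^n\ge b$ for some $n$. Hence $k$ is
non-standard, $k^2>k+1$, and $k^{2n}>b$.
\end{proof}

\section{Large sets and medians}

Here we show that a definable function cannot follow an increasing map from
a long interval into a much shorter one.

\begin{hypothesis}\label{hyp}
$M$ is a model, $b\le a$ are non-standard elements of $M$ for which
$aE^3_Mb$ fails, and $F:M_{<a}\to M_{<b}$ is strictly increasing.
\end{hypothesis}

\begin{definition}\label{large}
Let $X\subseteq[0,a)$ be definable and non-empty.
\begin{enumerate}
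\item[$(a)$] $H(X)$ is the interval $[F(\min X),F(\max X)]$ of $M$, and
$w(X)=|H(X)|$.
\item[$(b)$] $X$ is \emph{large} if $|X|\ge k\,w(X)$ for some $k\in K_b$.
\item[$(c)$] The \emph{median} $m_\sigma(X)$ is the least $m\in M$ with
$|\{x\in X:\sigma(x)\le m\}|\ge|X|/2$.
\end{enumerate}
\end{definition}

Note that $1\le w(X)\le b$, and that $Y\subseteq X$ implies
$H(Y)\subseteq H(X)$. By \ref{K}(2) the set $[0,a)$ is large. By
\ref{K}(1), each large $X$ satisfies $|X|\ge k^3w(X)$ for some $k\in K_b$.

\begin{claim}\label{half}
If $X$ is large and $I$ is an interval of $M$ with $m_\sigma(X)\notin I$,
then $\sigma[Y]\cap I=\emptyset$ for some large $Y\subseteq X$.
\end{claim}

\begin{proof}
Let $m=m_\sigma(X)$. Each of the sets $\{x\in X:\sigma(x)\le m\}$ and
$\{x\in X:\sigma(x)\ge m\}$ has at least $|X|/2$ elements, the second by
the minimality of $m$. As $I$ lies strictly on one side of $m$, one of
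these sets, say $Y$, satisfies $\sigma[Y]\cap I=\emptyset$. Take $k\in K_b$
with $|X|\ge k^3w(X)$. Then $|Y|\ge k^3w(X)/2\ge k\,w(Y)$, so $Y$ is large.
\end{proof}

\begin{mc}\label{key}
For every large $X$ and every $\sigma$ there is a large $Y\subseteq X$ with
$\sigma[Y]\cap H(Y)=\emptyset$.
\end{mc}

\begin{proof}
Suppose $X,\sigma$ form a counterexample. Then
\begin{enumerate}
\item[$(*)_1$] $m_\sigma(Y)\in H(Y)$ for every large $Y\subseteq X$.
\end{enumerate}
[Why? Otherwise \ref{half} gives a large $Y'\subseteq Y$ such that
$\sigma[Y']$ misses $H(Y)$, and hence misses $H(Y')$.]

\medskip
Fix $k\in K_b$ with $|X|\ge k^3w(X)$, and recall that $k$ is non-standard.
\begin{enumerate}
\item[$(*)_2$] If $Y\subseteq X$ is definable and non-empty and
$|Y|\ge4k^2w(Y)$, then some non-empty definable $Y'\subseteq Y$ satisfies
\[
|Y'|\ge\frac{|Y|}{4k}\qquad\text{and}\qquad w(Y')\le\frac{w(Y)}{k}.
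\]
\end{enumerate}
[Why? Let $d=\lfloor|Y|/(3k)\rfloor$. As $|Y|\ge12k$, we have
$d\ge|Y|/(4k)\ge k\,w(Y)$. Working in $M$, divide the first $3kd$ elements
of $Y$ into consecutive blocks $B_i$, $i<3k$, of $d$ elements each, and put
$m_i=m_\sigma(B_i)$. The function $i\mapsto m_i$ is definable in $M$, since
its definition does not mention $F$.

Every block is large, because $d\ge k\,w(Y)\ge k\,w(B_i)$. So
$m_i\in H(B_i)$ by $(*)_1$. As $F$ is strictly increasing, the $H(B_i)$ are
pairwise disjoint subintervals of $H(Y)$, arranged in the order of their
indices. Therefore
\[
J_i=[m_{3i},m_{3i+2}]\qquad(i<k)
\]
is a definable family of $k$ pairwise disjoint subintervals of $H(Y)$, and
$H(B_{3i+1})\subseteq J_i$ for each $i<k$. By the pigeonhole principle in
$M$, some $i<k$ has $|J_i|\le w(Y)/k$. Take $Y'=B_{3i+1}$.]

\medskip
Starting with $X_0=X$, choose non-empty definable sets
$X_0\supseteq X_1\supseteq\cdots$, by induction on $j\in\bbN$, such that
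\[
|X_j|\ge\frac{k^3}{4^j}\,w(X_j)\qquad\text{and}\qquad
w(X_j)\le\frac{b}{k^j}.
\]
Given $X_j$, we have $k^3/4^j\ge4k^2$ since $k$ is non-standard. So $(*)_2$
applies to $Y=X_j$, and $X_{j+1}=Y'$ satisfies both inequalities. But
$k\in K_b$, so $k^j>b$ for some $j$. Then $w(X_j)<1$, a contradiction.
\end{proof}

\begin{discussion}
The last induction takes place outside $M$, as largeness refers to $F$.
It can thus be continued for any standard number of steps, each dividing
the width $w$ by at least $k$. The failure of $aE^3_Mb$ is exactly what
makes a standard number of steps sufficient.
\end{discussion}

\section{Constructing the model}

It remains to turn \ref{half} and \ref{key} into an extension step, and to
iterate that step.

\begin{definition}
An \emph{interval type} over $M$ is a set of formulas
\[
p(y)=\{u_\ell\le y\le v_\ell:\ell\in\bbN\}
\]
with $u_\ell\le v_\ell$ in $M$. The sets $[u_\ell,v_\ell]$ are its
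\emph{intervals}. An elementary extension of $M$ \emph{omits} $p$ if none
of its elements satisfies all these formulas.
\end{definition}

\begin{claim}\label{step}
Assume Hypothesis \ref{hyp} with $M$ countable. Let $\Gamma$ be a countable
set of interval types over $M$, all omitted by $M$. Then there are a
countable proper elementary extension $M'$ of $M$ and an interval type $q$
over $M$ such that:
\begin{enumerate}
\item[$(a)$] $M'$ omits every member of $\Gamma\cup\{q\}$;
\item[$(b)$] if $M'\prec N$ and $N$ omits $q$, then no increasing map from
$N_{<a}$ into $N$ extends $F$.
\end{enumerate}
\end{claim}

\begin{proof}
We choose large sets $[0,a)=X_0\supseteq X_1\supseteq\cdots$ so that:
\begin{enumerate}
\item[$(*)_1$] for each $\sigma$ and each $p\in\Gamma$, some $\sigma[X_n]$
is disjoint from one of the intervals of $p$;
\item[$(*)_2$] for each $\sigma$, there is $n$ with
$\sigma[X_n]\cap H(X_n)=\emptyset$.
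\end{enumerate}
[Why can we? There are countably many requirements, and we meet one at each
step. Suppose $X_n$ is given. For $(*)_1$, since $M$ omits $p$, some
interval of $p$ does not contain $m_\sigma(X_n)$, and we apply \ref{half}.
For $(*)_2$ we apply \ref{key}.]

\medskip
By compactness, in some elementary extension of $M$ there is an element $c$
satisfying the definitions of all the $X_n$. Let $M'$ consist of the values
$\sigma(c)$, for all definable $\sigma:M\to M$. As $\PA$ has definable
Skolem functions, $M'$ is an elementary submodel of that extension. It is
countable, $M\prec M'$, and $c\in M'$. Let
\[
q(y)=\{F(\min X_n)\le y\le F(\max X_n):n\in\bbN\}.
\]
By elementarity, $(*)_1$ shows that no $\sigma(c)$ realizes a member of
$\Gamma$, and $(*)_2$ shows that no $\sigma(c)$ realizes $q$. This proves
$(a)$.

For $(b)$, note that $\min X_n\le c\le\max X_n<a$ for all $n$. So an
increasing extension of $F$ to $N_{<a}$ would send $c$ to a realization of
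$q$. Finally $M'\ne M$, for otherwise $F$ itself would contradict $(b)$
with $N=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is \ref{suff}. For part (2), use $\diamondsuit_{\aleph_1}$ to fix
sets $F_\alpha\subseteq\alpha\times\alpha$, $\alpha<\omega_1$, such that
every $G\subseteq\omega_1\times\omega_1$ satisfies
$G\cap(\delta\times\delta)=F_\delta$ for stationarily many $\delta$.

We build a continuous elementary chain
$\langle M_\alpha:\alpha<\omega_1\rangle$, where $M_\alpha$ has the ordinal
$\omega\cdot(1+\alpha)$ as its universe. Along with it we build an
increasing sequence of countable sets $\Gamma_\alpha$ of interval types
over $M_\alpha$, all omitted by $M_\alpha$. Start with a copy $M_0$ of $M$
and $\Gamma_0=\emptyset$. At limits take unions; this preserves the
omission of types. At a successor step there are two cases.

\medskip\noindent
\underline{Case 1}: $M_\alpha$ and $F_\alpha$ satisfy Hypothesis \ref{hyp}
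for some $a,b$.

Here $a$ is determined by the domain of $F_\alpha$. Apply \ref{step} with
$\Gamma=\Gamma_\alpha$ to get $M_{\alpha+1}$ and a type $q_\alpha$, and let
$\Gamma_{\alpha+1}=\Gamma_\alpha\cup\{q_\alpha\}$.

\medskip\noindent
\underline{Case 2}: Otherwise.

Let $M_{\alpha+1}$ be a countable proper elementary end extension of
$M_\alpha$, and let $\Gamma_{\alpha+1}=\Gamma_\alpha$. All new elements lie
above $M_\alpha$, so none of them realizes an interval type over
$M_\alpha$.

\medskip
In both cases countably infinitely many elements are added (if $c$ is new,
so is each $c+n$), and we rename them to obtain the required universe.

Let $N=\bigcup_{\alpha<\omega_1}M_\alpha$. It is an elementary extension of
$M_0$ with universe $\omega_1$, and it omits every member of every
$\Gamma_\alpha$. The implication $(a)\Rightarrow(b)$ is part (1), and
$(b)\Rightarrow(c)\Rightarrow(d)$ is immediate.

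For $(d)\Rightarrow(a)$, suppose that $b\le a$ are non-standard in $N$,
that $G:N_{<a}\to N_{<b}$ is strictly increasing, and that $aE^3_Nb$ fails.
For a club of ordinals $\delta$, the model $M_\delta$ has universe
$\delta$, contains $a$ and $b$, and is closed under $G$. Choose such a
$\delta$ with $G\cap(\delta\times\delta)=F_\delta$. Then $F_\delta$ is the
restriction of $G$ to $(M_\delta)_{<a}$, and $aE^3_{M_\delta}b$ fails,
since a witness in $M_\delta$ would be one in $N$. So Case 1 occurred at
stage $\delta$. Now $M_{\delta+1}\prec N$, the model $N$ omits $q_\delta$,
and $G$ extends $F_\delta$. This contradicts \ref{step}$(b)$.
\end{proof}

\end{document}
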